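\documentclass[11pt,draftclsnofoot,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Rate-Distortion-Perception Trade-Off with Algorithmic Realism at Exponential Batch Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under algorithmic realism, a lossy compressor must satisfy every computable critic that inspects a batch of its reconstructions. Hamdi, Wagner and G\"und\"uz showed that deterministic codes attain the rate-distortion-perception function when the batch size is sub-exponential in the blocklength $n$, and asked how much common randomness is needed for larger batches. We answer this question for all batch sizes. With $2^{n\beta}$ reconstructions per batch, attaining the optimal rate $R$ takes the smaller of $(2\beta-R)^+$ and the amount needed for perfect realism. We also find the entire trade-off for deterministic decoders. For randomized decoders, arbitrary rate $R$ and common randomness rate $R_c$, we determine the trade-off unless $\beta$ lies strictly between $(R+R_c)/2$ and $\min\{R+R_c,H/2\}$, where $H$ is the source entropy. We show that a general solution inside this interval would determine the asymptotic rate of binary error-correcting codes.
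\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{A}{lossy} compressor is often asked for reconstructions that are close to its input and also look like genuine samples of the source. The usual way to formalize the second demand is to require that the reconstruction have the same distribution as the source \cite{Li,Blau}. For a memoryless source with distribution $p$ and a distortion measure $d$, the least rate at distortion $\Delta$ is then the rate-distortion-perception (RDP) function
\begin{equation}\label{eq:rdp}
R^{(1)}(\Delta):=\min\big\{I(X;Y):\ p_X=p_Y=p,\ \E[d(X,Y)]\le\Delta\big\},
\end{equation}
provided that the encoder and decoder share enough randomness \cite{Li,TheisWagner}. The trade-off with a limited rate $R_c$ of common randomness was found in \cite{Saldi,Wagner}.

Building on Theis \cite{Theis}, Hamdi, Wagner and G\"und\"uz \cite{HWG} replaced distribution matching by \emph{algorithmic realism}. A critic looks at $B_n$ independent reconstructions of length $n$, and every lower semi-computable critic must have a bounded expected score. Their main theorem states that deterministic codes attain $R^{(1)}(\Delta)$ if $\log B_n=o(n)$ and $R^{(1)}(\Delta)<H(p)$. At the other extreme, they recover the trade-off of \cite{Saldi,Wagner} when $B_n$ is computable, increasing, and much larger than the number $|\X|^n$ of source sequences. They pose the problem of determining how much common randomness is needed in between. The recent survey \cite{HG} reports the same two regimes, and we know of no characterization between them.

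We solve this problem. Let $\beta:=\limsup_n \frac1n\log B_n$. The least rate of deterministic codes is
\begin{equation*}
\max\big\{R^{(1)}(\Delta),\Gamma(\beta)\big\},\qquad
\Gamma(\beta):=\max_{Q}\ \min\big\{H(Q),\,2\beta-2D(Q\|p)\big\},
\end{equation*}
where $Q$ ranges over the distributions on the source alphabet (Theorem~\ref{thm:det}). Here $\Gamma(\beta)=2\beta$ whenever $2\beta\le H(p)$, and the case $\beta=0$ is the main theorem of \cite{HWG}. For arbitrary codes, the rate $R^{(1)}(\Delta)$ is achievable if and only if
\begin{equation*}
R^{(1)}(\Delta)+R_c\ \ge\ \min\{2\beta,H(S)\},
\end{equation*}
where $S$ is a minimal sufficient statistic of $Y$ for $X$ under the minimizer in \eqref{eq:rdp} (Theorem~\ref{thm:cr}).

One would like the whole region of triples $(R,R_c,\Delta)$ for every $\beta$. We do not obtain it in full. With $r:=R+R_c$, our single-letter bounds determine the region outside the window
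\begin{equation}\label{eq:window}
r/2<\beta<\min\{r,H(p)/2\},
\end{equation}
and in part of that window. They also disprove the most natural guess, namely that a code must either have $r\ge2\beta$ or operate at a point achievable with perfect realism. A decoder can hide the reuse of a codeword by adding private noise. We then show that the remaining problem contains a classical open one. For an explicit family of sources, the best way to add this noise is an optimal binary error-correcting code, and the boundary of the region reveals its rate (Theorem~\ref{thm:codes}).

Several ideas come from earlier work. The birthday bound appears in the one-shot theorem of \cite{HWG}, where it leads to a term of order $B^3$ over the codebook size. Near-duplicates were used to test generative models by Arora and Zhang \cite{AZ}. Collision tests and second-moment bounds for mixtures are standard in distribution testing \cite{Paninski}, and our pair test resembles the Elias bound of coding theory \cite{MS}. Soft covering, the likelihood encoder and the correction of a marginal by coupling are used as in \cite{Cuff,Saldi,Wagner}. The sufficient statistic $S$ plays the role it has in channel synthesis \cite{CPC}.

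Section~\ref{sec:background} gives background, and Section~\ref{sec:model} recalls the model. The results are stated in Section~\ref{sec:results} and proved in the appendices.

\section{Background}\label{sec:background}

\subsection{Notation}
Logarithms are in base 2. We write $[a]:=\{1,\dots,\lfloor a\rfloor\}$ and $a^+:=\max\{a,0\}$. The binary entropy function is $h$, and relative entropy is $D(\cdot\|\cdot)$. The alphabet $\X$ is finite with $|\X|\ge2$. The source distribution $p$ is computable, with least mass $p_{\min}>0$. The distortion measure $d:\X^2\to[0,d_{\max}]$ is extended to sequences by averaging. We set $R^{(1)}(\Delta):=\infty$ if \eqref{eq:rdp} is infeasible.

We use the method of types \cite{CK}. There are at most $(n+1)^{|\X|}$ types of length $n$. The size and the $p^{\otimes n}$-probability of the class of type $Q$ are at most $2^{nH(Q)}$ and $2^{-nD(Q\|p)}$, respectively, and at least $(n+1)^{-|\X|}$ times these values. We also use the inequality
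\begin{equation}\label{eq:DV}
\E_P[f]\le D(P\|Q)+\log\E_Q[2^f].
\end{equation}
Finally, we use the soft covering lemma \cite[Lemma~IV.1]{Cuff}. Let $p_{V,X}$ be a distribution on a finite set, and draw $N\ge2^{n(I(X;V)+\eta)}$ independent words from $p_V^{\otimes n}$, where $\eta>0$. Pass one of them, chosen uniformly, through $p_{X|V}^{\otimes n}$. Then the expected total variation distance between $p_X^{\otimes n}$ and the output distribution, given the words, tends to zero.

\subsection{Background on critics}
\begin{definition}[\cite{HWG}]
Let $q$ be a distribution with full support on a finite set. A real function $\delta$ on that set is a \emph{$q$-critic} if $\E_q[2^\delta]\le1$. A function $\delta:\bigcup_\ell\X^\ell\to\mathbb{R}$ is a \emph{$p^{\otimes*}$-critic} if its restriction to each $\X^\ell$ is a $p^{\otimes\ell}$-critic. It is \emph{lower semi-computable} if some algorithm, on input $x$, prints a non-decreasing sequence of rationals converging to $\delta(x)$.
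\end{definition}

Every $q$-critic satisfies
\begin{equation}\label{eq:plus}
\E_q[2^{\delta^+}]\le2.
\end{equation}
The lower semi-computable $p^{\otimes*}$-critics form a countable family $\delta_1,\delta_2,\dots$. Hence $\delta_0:=\log\sum_{i\ge1}2^{\delta_i-i}$ is a $p^{\otimes*}$-critic with $\delta_i\le\delta_0+i$ for all $i$. This is a universal critic in the sense of \cite{Theis,HWG}.

\section{Model for the rate-distortion-perception trade-off}\label{sec:model}

\subsection{Asymptotic setting}
The model is that of \cite{HWG}. In an $(n,R,R_c)$ code, the source $X_{1:n}\sim p^{\otimes n}$ is independent of the common randomness $J$, which is uniform on $[2^{nR_c}]$. The encoder maps $(X_{1:n},J)$ to a message $M\in[2^{nR}]$. The decoder maps the \emph{label} $W:=(M,J)$ to a reconstruction $Y_{1:n}\in\X^n$. Both may use private randomness. The code is \emph{fully deterministic} if neither does and $R_c=0$.

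Fix any sequence $\{B_n\}$ of positive integers, and let $\beta:=\limsup_n\frac1n\log B_n\in[0,\infty]$. The batch $\mathbf{Y}^{(n,B_n)}\in\X^{nB_n}$ is the concatenation of the reconstructions from $B_n$ independent uses of the code.

\begin{definition}\label{def:ach}
A triple $(R,R_c,\Delta)\in[0,\infty)^3$ is \emph{achievable} if, for each $\eps>0$, there is a sequence of $(n,R+\eps,R_c)$ codes with $\limsup_n\E[d(X_{1:n},Y_{1:n})]\le\Delta+\eps$ and
\begin{equation}\label{eq:realism}
\sup_n\E\big[\delta(\mathbf{Y}^{(n,B_n)})\big]<\infty\quad\text{for each lower semi-computable $p^{\otimes*}$-critic $\delta$.}
\end{equation}
\end{definition}

Throughout, $r:=R+R_c$.

\subsection{Auxiliary random variables}\label{sec:aux}
A Markov chain $X-V-Y$ is \emph{admissible} for $(R,\Delta)$ if
\begin{equation*}
p_X=p_Y=p,\qquad I(X;V)\le R,\qquad \E[d(X,Y)]\le\Delta.
\end{equation*}
We then also call $V$ admissible. Such a chain exists if and only if $R\ge R^{(1)}(\Delta)$. Let $Y^{[k]}=(Y^{(1)},\dots,Y^{(k)})$ be conditionally independent copies of $Y$ given $V$, and put
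\begin{equation*}
C_k:=D\big(p_{Y^{[k]}}\,\|\,p^{\otimes k}\big).
\end{equation*}
Thus $C_2=I(Y^{(1)};Y^{(2)})\le I(Y;V)$.

The alphabet of $V$ need not be finite. All these quantities are determined by the law of $(\xi,\zeta):=(p_{X|V},p_{Y|V})$, which lives on a product of two simplices. They are weakly continuous in that law, because they are continuous functions of
\begin{equation}\label{eq:moments}
\E[\xi\otimes\zeta],\qquad \E[H(\xi)],\qquad \E[H(\zeta)],\qquad \E[\zeta^{\otimes k}].
\end{equation}
By compactness, for $R\ge R^{(1)}(\Delta)$ the minima
\begin{equation*}
\Phi_2(R,\Delta):=\min I(Y^{(1)};Y^{(2)}),\qquad \Phi_\infty(R,\Delta):=\min I(Y;V)
\end{equation*}
over admissible chains are attained. By Carath\'eodory's theorem, they are attained with finite $V$. The condition $r\ge\Phi_\infty(R,\Delta)$ describes the region for perfect realism, that is, for $Y_{1:n}\sim p^{\otimes n}$ \cite{Saldi,Wagner}.

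\section{Results}\label{sec:results}

\subsection{Deterministic decoders}
Let $\Gamma$ be as in Section~\ref{sec:intro}, with $\Gamma(\infty)=\log|\X|$.

\begin{theorem}\label{thm:det}
For every sequence $\{B_n\}$, the triple $(R,R_c,\Delta)$ is achievable with deterministic decoders if and only if
\begin{equation*}
R\ge R^{(1)}(\Delta)\qquad\text{and}\qquad R+R_c\ge\Gamma(\beta).
\end{equation*}
If these conditions hold with $R_c=0$, it is achievable with fully deterministic codes. In particular, the least rate of such codes is $\max\{R^{(1)}(\Delta),\Gamma(\beta)\}$.
\end{theorem}

The proof is in Appendix~\ref{app:det}. When $R^{(1)}(\Delta)<H(p)$, deterministic codes therefore attain the RDP function exactly for $\beta\le R^{(1)}(\Delta)/2$. The assumption $R^{(1)}(\Delta)<H(p)$ of \cite{HWG} is not needed in the theorem.

To read the formula for $\Gamma$, note that a realistic batch contains about $2^{n(\beta-D(Q\|p))}$ reconstructions of type $Q$. The codebook must either list the whole type class or be large enough that none of them coincide. For a non-uniform source and $2\beta>H(p)$, atypical classes make $\Gamma(\beta)$ exceed the source entropy.

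\subsection{The common randomness needed to attain the RDP function}
Suppose $R^{(1)}(\Delta)<\infty$. The minimizer in \eqref{eq:rdp} is unique, since its objective $D(p_{X,Y}\|p\otimes p)$ is strictly convex. Under this minimizer, let $S:=p_{X|Y}(\cdot|Y)$, a function of $Y$.

\begin{theorem}\label{thm:cr}
For every sequence $\{B_n\}$, the triple $(R^{(1)}(\Delta),R_c,\Delta)$ is achievable if and only if
\begin{equation*}
R_c\ge\big(\min\{2\beta,H(S)\}-R^{(1)}(\Delta)\big)^+.
\end{equation*}
\end{theorem}

The proof is in Appendix~\ref{app:consequences}. The required rate is zero up to $\beta=R^{(1)}(\Delta)/2$. It then grows with slope two until it reaches $H(S)-R^{(1)}(\Delta)$, the amount needed for perfect realism.

\begin{remark}\label{rem:S}
Suppose $\Delta$ lies strictly between the least distortion of a coupling of $p$ with itself and the distortion of the independent coupling. Then a feasible coupling with full support exists. The minimizer has full support too, because $t\log t$ has infinite slope at $0$. The Lagrange conditions give $p_{X,Y}(x,y)=a(x)b(y)2^{-\mu d(x,y)}$ with $\mu>0$. So $y$ and $y'$ give the same value of $S$ exactly when $d(\cdot,y)-d(\cdot,y')$ is constant. For Hamming distortion and for squared error, $H(S)=H(p)$.
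\end{remark}

\subsection{Arbitrary codes and rates}
Theorem~\ref{thm:cr} follows from two general bounds, proved in Appendices~\ref{app:outer} and~\ref{app:inner}.

\begin{theorem}[Outer bound]\label{thm:outer}
If $(R,R_c,\Delta)$ is achievable, there is a single chain, admissible for $(R,\Delta)$, such that
\begin{align}
(k-1)r&\ge\min\{k\beta,C_k\}\qquad\text{for all integers }k\ge2,\label{eq:outer1}\\
r&\ge I(Y;V)-(H(p)-2\beta)^+.\label{eq:outer2}
\end{align}
\end{theorem}

If $k\beta>(k-1)r$, some $k$ reconstructions in the batch share a label. Inequality \eqref{eq:outer1} says that they cannot be more dependent than the most dependent $k$-tuple in a genuine batch of the size at which this first happens.

For the inner bound, let $V$ be finite, let $V'$ be an independent copy of $V$, and define
\begin{gather*}
g(v,v'):=\sum_y\frac{p_{Y|V}(y|v)\,p_{Y|V}(y|v')}{p(y)},\qquad \|g\|_k:=\big(\E[g(V,V')^k]\big)^{1/k},\\
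\Xi_\lambda:=\sum_{y,y'}p_{Y^{[2]}}(y,y')^\lambda\,\big(p(y)p(y')\big)^{1-\lambda}.
\end{gather*}
Note that $\|g\|_1=1$.

\begin{theorem}[Inner bound]\label{thm:inner}
Let $V$ be finite and admissible for $(R,\Delta)$. Then $(R,R_c,\Delta)$ is achievable under each of the following conditions:
\begin{itemize}
\item[(a)] $r\ge I(Y;V)$;
\item[(b)] $r\ge\beta+\max\{\beta/k,\ \log\|g\|_k\}$ for some integer $k\ge1$;
\item[(c)] $2r\ge3\beta$ and $\lambda r\ge2\beta+\log\Xi_\lambda$ for some $\lambda\in(1,2]$.
\end{itemize}
\end{theorem}

Condition (a) is the known one for perfect realism. Conditions (b) and (c) allow exponentially many repeated labels in the batch.

\subsection{The critical batch size}
For a triple with $R\ge R^{(1)}(\Delta)$, let $\beta^*$ be the supremum of the $\beta$ for which it is achievable with $B_n=\lceil2^{n\beta}\rceil$.

\begin{corollary}\label{cor:regimes}
No triple with $R<R^{(1)}(\Delta)$ is achievable. Suppose $R\ge R^{(1)}(\Delta)$.
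\begin{itemize}
\item[(i)] If $2\beta\le r$, the triple is achievable.
\item[(ii)] If $\beta>0$ and $\beta\ge\min\{r,H(p)/2\}$, it is achievable if and only if $r\ge\Phi_\infty(R,\Delta)$.
\item[(iii)] If $r<\Phi_2(R,\Delta)$, it is achievable if and only if $2\beta\le r$. If $r>\Phi_2(R,\Delta)$, then $\beta^*>r/2$.
\end{itemize}
\end{corollary}

Part (ii) lowers the exponent at which the perfect realism region takes over from $\log|\X|$ in \cite{HWG} to $\min\{r,H(p)/2\}$. It needs no computability or monotonicity of $\{B_n\}$. Part (iii) shows that the guess ``$r\ge\min\{2\beta,\Phi_\infty\}$'' is right for $r<\Phi_2$ and wrong for $\Phi_2<r<\Phi_\infty$. The binary source exhibits both cases.

\begin{proposition}\label{prop:binary}
Let $p$ be uniform on $\{-1,1\}$, let $d$ be the Hamming distortion, and put $\phi(u):=1-h(\frac{1-u}2)$. For $a,b\in(0,1)$, let $R=\phi(a)$ and $\Delta=(1-ab)/2$. Then $\Phi_2=\phi(b^2)$ and $\Phi_\infty=\phi(b)$. If moreover $R_c=0$, $a=b/2$ and $4k(k+1)b^2\le1$ for an integer $k\ge1$, then
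\begin{equation*}
\tfrac{k}{k+1}\,r\le\beta^*\le r.
\end{equation*}
\end{proposition}

Both statements are proved in Appendix~\ref{app:consequences}. None of the constants in \eqref{eq:window} can be improved. Theorem~\ref{thm:cr} and Remark~\ref{rem:S} give triples with $\beta^*=r/2$, with $r$ as close to $H(p)$ as we like. Proposition~\ref{prop:binary} gives triples with $\beta^*/r$ arbitrarily close to one.

\subsection{Connection to binary codes}
Let $A_2(n,t)$ be the largest size of a subset of $\{0,1\}^n$ whose distinct elements are at Hamming distance at least $t$. For $0<\rho<1/2$, let
\begin{equation*}
\alpha(\rho):=\liminf_{n\to\infty}\tfrac1n\log A_2(n,\rho n).
\end{equation*}
This function is unknown. See \cite{AG,Salmon} for recent upper bounds, which do not meet the Gilbert--Varshamov lower bound $1-h(\rho)$.

Consider the uniform source on $\X_m:=\{0,1\}^m\times[m]$. A symbol $(z,i)$ consists of $m$ bits and a pointer. The distortion checks only the bit to which the reconstruction points:
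\begin{equation*}
d\big((z,i),(z',i')\big):=\one\{z(i')\ne z'(i')\}.
\end{equation*}

\begin{theorem}\label{thm:codes}
Fix $\rho\in(0,1/2)$, and let $r_m:=(1-\rho)\log m$. For large $m$, let $\beta^*_m$ be the critical exponent of the triple $(R,R_c,\Delta)=(2,\,r_m-2,\,0)$ for this source. Then
\begin{equation*}
\lim_{m\to\infty}\big(2\beta^*_m-r_m\big)=\alpha(\rho).
\end{equation*}
\end{theorem}

The proof is in Appendix~\ref{app:codes}. With two bits per symbol, the decoder learns two valid outputs at each position. Its private randomness chooses between them, and so picks a binary word of length $n$. A critic detects two reconstructions with the same label when their words are closer than about $\rho n$. The decoder should therefore draw its word from the largest code with that minimum distance.

\section{Conclusion}
We determined, for every batch size, the common randomness needed to attain the RDP function under algorithmic realism, and the whole trade-off for deterministic decoders. Below the source entropy, both are governed by the square root of the number of labels. At rates above the RDP function, private noise at the decoder can push the tolerable batch size almost up to the number of labels, and no further unless the point is achievable with perfect realism.

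The exact region inside the window \eqref{eq:window} remains open when $\Phi_2\le r<\Phi_\infty$. By Theorem~\ref{thm:codes}, a solution for all sources would give the asymptotic rate of binary codes. It would be interesting to find natural sources for which the window can be closed.

\appendices

\section{Three lemmas}\label{app:tools}

The first lemma turns a rare event into a critic. The critic needs to know neither $n$ nor $B_n$.

\begin{lemma}\label{lem:test}
Let $\{b_n\}$ be a computable sequence of positive integers, and let $\mathcal{E}_n\subseteq(\X^n)^{b_n}$. Suppose that some algorithm enumerates the pairs $(n,x)$ with $x\in\mathcal{E}_n$, and that $p^{\otimes nb_n}(\mathcal{E}_n)\le2^{-n\eta}$ for some $\eta>0$ and all large $n$. If a sequence of codes satisfies \eqref{eq:realism}, then the probability that the first $b_n$ reconstructions lie in $\mathcal{E}_n$ tends to zero along the $n$ with $b_n\le B_n$.
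\end{lemma}
\begin{IEEEproof}
We may take $\eta$ rational. Choose an integer $c\ge\log\big(1+\sum_n2^{n\eta/2}p^{\otimes nb_n}(\mathcal{E}_n)\big)$, and set
\begin{equation*}
\delta(x_{1:\ell}):=\log\Big(1+\sum_{n:\,nb_n\le\ell}2^{n\eta/2}\,\one\{x_{1:nb_n}\in\mathcal{E}_n\}\Big)-c.
\end{equation*}
This is a lower semi-computable $p^{\otimes*}$-critic. It is at least $-c$ everywhere, and at least $n\eta/2-c$ on the event in question. By \eqref{eq:realism}, that event has probability $O(1/n)$.
\end{IEEEproof}

In every application, $\mathcal{E}_n$ is defined by comparisons of rationals and strict inequalities between computable reals. The enumerability assumption therefore holds.

\begin{lemma}\label{lem:birthday}
Fix $k\ge2$ and $c>0$. Let $U_1,U_2,\dots$ be i.i.d.\ on a finite set, let $\Pr(U_1\in\mathcal{G})\ge c$, and call certain unordered $k$-tuples of elements of $\mathcal{G}$ \emph{linked}. Suppose that each list of $N$ elements of $\mathcal{G}$, with repetitions allowed, has $k$ entries that are linked. If $N\to\infty$ and $b^k/N^{k-1}\to\infty$, then $U_1,\dots,U_b$ has $k$ linked entries with probability tending to one, uniformly in the remaining data.
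\end{lemma}
\begin{IEEEproof}
Let $N':=\lceil4N/c\rceil$. By Chebyshev's inequality, with probability tending to one, at least $2N$ of $U_1,\dots,U_{N'}$ lie in $\mathcal{G}$. Removing linked tuples one at a time then yields at least $N/k$ disjoint ones. This suffices if $b\ge N'$.

Otherwise, keep each of the $N'$ variables independently with probability $\theta:=b/(2N')$. One of the disjoint tuples is kept entirely with probability at least $1-\exp(-\theta^kN/k)\to1$. Also, at most $b$ variables are kept with probability tending to one. Given their number, the kept variables are i.i.d.\ with the original law. The claim follows.
\end{IEEEproof}

\begin{lemma}\label{lem:select}
Fix $\eps>0$ and $C<\infty$. Suppose that for each large $n$ there is a random code such that, on average over the code, the distortion is at most $\Delta+\eps/2$ and $\E[\delta^+(\mathbf{Y}^{(n,B_n)})]\le C$ for every $p^{\otimes nB_n}$-critic $\delta$. Then some sequence of realizations has distortion at most $\Delta+\eps$ for large $n$ and satisfies \eqref{eq:realism}.
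\end{lemma}
\begin{IEEEproof}
Let $\kappa:=\eps/(2\Delta+2\eps)$. By Markov's inequality, the distortion of the code exceeds $\Delta+\eps$ with probability at most $1-\kappa$. Its expected score under $\delta_0^+$ exceeds $2C/\kappa$ with probability at most $\kappa/2$. Choose a realization for which neither happens, and use $\delta_i\le\delta_0+i$. The codes for the finitely many small $n$ are arbitrary.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:outer}}\label{app:outer}

Fix $\eps>0$ and codes as in Definition~\ref{def:ach}. The label $W$ takes at most $2^{n(r+\eps)}$ values, and $X_{1:n}-W-Y_{1:n}$ is a Markov chain. Let $T$ be uniform on $[n]$ and independent of everything else, and put $(\xi_n,\zeta_n):=(P_{X_T|W,T},P_{Y_T|W,T})$.

Restrict $n$ to a subsequence on which $\frac1n\log B_n\to\beta$ and $(\xi_n,\zeta_n)$ converges in law. Let $V=(\xi,\zeta)$ have the limiting law. Given $V$, draw $X\sim\xi$ and $Y\sim\zeta$ independently. We show that this chain satisfies the theorem with $R+\eps$, $r+\eps$ and $\Delta+\eps$ in place of $R$, $r$ and $\Delta$. The theorem then follows by taking a weak limit point as $\eps\to0$, using the continuity of \eqref{eq:moments}.

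\subsection{Admissibility}
Clearly $p_X=p$ and $\E[d(X,Y)]\le\Delta+\eps$. Since $J$ is independent of the source,
\begin{equation}\label{eq:rate}
n(R+\eps)\ge I(X_{1:n};M|J)=I(X_{1:n};W)\ge\sum_tI(X_t;W)=n\big(H(p)-\E[H(\xi_n)]\big).
\end{equation}
Hence $I(X;V)\le R+\eps$.

For rational $\eta>0$, apply Lemma~\ref{lem:test} with $b_n=1$ to the set of sequences whose type $Q$ has $D(Q\|p)>\eta$. It shows that the type of $Y_{1:n}$ converges to $p$ in probability. The mean of this type is $\E[\zeta_n]$, so $p_Y=p$.

\subsection{Proof of \eqref{eq:outer1}}
Suppose the inequality fails for some $k$. Choose rationals $\theta,\gamma$ with
\begin{equation*}
(k-1)(r+\eps)<k\theta<\gamma<\min\{k\beta,C_k\},
\end{equation*}
and let $b_n:=2^{\lceil n\theta\rceil}$. Then $b_n\le B_n$ for large $n$ in the subsequence. Call $k$ sequences in $\X^n$ \emph{suspect} if their joint type $\hat Q$ has $D(\hat Q\|p^{\otimes k})>\gamma$. Let $\mathcal{E}_n$ be the event that some $k$ of $b_n$ sequences are suspect. Under the source distribution, its probability is at most $b_n^k(n+1)^{|\X|^k}2^{-n\gamma}$, which is exponentially small.

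Now draw one label $W$, and run the decoder $k$ times independently on it. The joint type $\hat Q$ of the outputs has mean $\E[\zeta_n^{\otimes k}]$. By convexity,
\begin{equation*}
\liminf_n\E\big[D(\hat Q\|p^{\otimes k})\big]\ge C_k>\gamma.
\end{equation*}
This divergence is at most $k\log(1/p_{\min})$. Hence there is $c>0$ such that the outputs are suspect with probability at least $2c$ for all large $n$. Let $\mathcal{G}$ be the set of labels for which the conditional probability is at least $c$. Then $\Pr(W\in\mathcal{G})\ge c$.

Apply Lemma~\ref{lem:birthday} to the labels in the batch. Here linked means equal, and $N=(k-1)\lceil2^{n(r+\eps)}\rceil+1$. With probability tending to one, $k$ of the first $b_n$ labels are equal and in $\mathcal{G}$. Select such a tuple as a function of the labels alone. Given the labels, its reconstructions are independent runs of the decoder, so they are suspect with probability at least $c$. Thus $\mathcal{E}_n$ has probability at least $c-o(1)$, contradicting Lemma~\ref{lem:test}.

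\subsection{Proof of \eqref{eq:outer2}}
We claim that, along the subsequence,
\begin{equation}\label{eq:entropy}
\liminf_n\tfrac1nH(Y_{1:n})\ge\min\{2\beta,H(p)\}.
\end{equation}
If not, there are rationals $0<\theta_0<\theta_1<2\theta<\theta_2<\min\{2\beta,H(p)\}$ such that $H(Y_{1:n})\le n\theta_0$ on a further subsequence. The set $\{y:\Pr(Y_{1:n}=y)\ge2^{-n\theta_1}\}$ has at most $2^{n\theta_1}$ elements. By Markov's inequality, its probability is at least $1-\theta_0/\theta_1$.

Call $y$ \emph{light} if $p^{\otimes n}(y)<2^{-n\theta_2}$. Since the type of $Y_{1:n}$ tends to $p$, it is light with probability tending to one. Let $b_n:=2^{\lceil n\theta\rceil}$, and let $\mathcal{E}_n$ be the event that two of $b_n$ sequences are equal and light. Under the source distribution, it has probability at most $b_n^22^{-n\theta_2}$. Under the code, its probability tends to one, by Lemma~\ref{lem:birthday} applied to the light elements of the set above. This contradicts Lemma~\ref{lem:test} and proves \eqref{eq:entropy}.

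Finally,
\begin{equation*}
n(r+\eps)\ge I(W;Y_{1:n})\ge H(Y_{1:n})-n\E[H(\zeta_n)].
\end{equation*}
In the limit, $r+\eps\ge\min\{2\beta,H(p)\}-H(Y|V)$, which is \eqref{eq:outer2} with $r+\eps$ in place of $r$.

\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

\subsection{Realism of a batch with repeated labels}
Let $q$ be a distribution on a finite set $\mathcal{Y}$, with least mass $q_{\min}>0$. For a distribution $P$ on $\mathcal{Y}^s$, let $\|P\|$ be the $L^2(q^{\otimes s})$ norm of its density with respect to $q^{\otimes s}$. Let $\Lambda$ be a random distribution on $\mathcal{Y}$ with $\E[\Lambda]=q$, and put $P_j:=\E[\Lambda^{\otimes j}]$.

\begin{lemma}\label{lem:blocks}
Let $\Lambda_1,\dots,\Lambda_N$ be independent copies of $\Lambda$. Let $W_1,\dots,W_B$ be i.i.d.\ uniform on $[N]$ and independent of them. Given all these, draw $Y_i\sim\Lambda_{W_i}$ independently for $i\in[B]$.

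Let $k\ge1$ and $\Theta\ge1$, with $N\ge22\,\Theta B$. For $2\le j\le k$, let $\tilde P_j$ be a distribution on $\mathcal{Y}^j$ with all one-dimensional marginals equal to $q$, and with squared norm at most $\Theta^s$ for each marginal on $s\ge2$ coordinates. Then every $q^{\otimes B}$-critic $\delta$ satisfies
\begin{equation*}
\E\big[\delta^+(Y_1,\dots,Y_B)\big]\le2+2\sum_{j=2}^k\frac{B^j}{N^{j-1}}D(P_j\|\tilde P_j)+4\,\frac{B^{k+1}}{N^k}\log\frac1{q_{\min}}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Put $\tilde P_j:=q^{\otimes j}$ for $j=1$ and for $j>k$. A value $\mathbf{w}$ of the label vector $\mathbf{W}$ splits $[B]$ into groups with equal labels. The conditional law $P_{\mathbf{w}}$ of $(Y_i)_i$ is a product over groups, with a factor $P_j$ for a group of size $j$. Let $\tilde P_{\mathbf{w}}$ be the same product with factors $\tilde P_j$. Let $f_{\mathbf{w}}$ be its density with respect to $q^{\otimes B}$, and let $f:=\E[f_{\mathbf{W}}]$.

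We first show that $\|f\|^2\le2$, using the Efron--Stein decomposition \cite{ES}. Let $\mathsf{E}_i$ average the $i$th coordinate under $q$. For $\mathcal{S}\subseteq[B]$, let
\begin{equation*}
\Pi_{\mathcal{S}}:=\prod_{i\in\mathcal{S}}(\mathrm{Id}-\mathsf{E}_i)\prod_{i\notin\mathcal{S}}\mathsf{E}_i.
\end{equation*}
These are mutually orthogonal projections in $L^2(q^{\otimes B})$ that sum to the identity. Let $s:=|\mathcal{S}|\ge1$. The function $\prod_{i\notin\mathcal{S}}\mathsf{E}_if_{\mathbf{w}}$ is the density of the marginal of $\tilde P_{\mathbf{w}}$ on $\mathcal{S}$. If some group meets $\mathcal{S}$ in exactly one index, this density does not depend on that coordinate, and $\Pi_{\mathcal{S}}f_{\mathbf{w}}=0$. Otherwise, multiplying over groups gives $\|\Pi_{\mathcal{S}}f_{\mathbf{w}}\|\le\Theta^{s/2}$.

In the second case, at least $s/2$ indices of $\mathcal{S}$ repeat the label of an earlier index of $\mathcal{S}$. Given the earlier labels, each index does so with probability at most $s/N\le1$. The second case therefore has probability at most $2^s(s/N)^{s/2}$. By the triangle inequality, $\|\Pi_{\mathcal{S}}f\|^2\le(4s\Theta/N)^s$. Hence
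\begin{equation*}
\|f\|^2\le1+\sum_{s=1}^B\binom Bs\Big(\frac{4s\Theta}N\Big)^s\le\sum_{s\ge0}\Big(\frac{4e\Theta B}N\Big)^s\le2.
\end{equation*}

Now apply \eqref{eq:DV} to $P_{\mathbf{w}}$, $\tilde P_{\mathbf{w}}$ and $\delta^+/2$, and average over $\mathbf{w}$. Jensen's inequality, the Cauchy--Schwarz inequality and \eqref{eq:plus} give
\begin{equation*}
\tfrac12\E[\delta^+]\le\E\big[D(P_{\mathbf{W}}\|\tilde P_{\mathbf{W}})\big]+\log\E_{q^{\otimes B}}\big[f\,2^{\delta^+/2}\big]\le\E\big[D(P_{\mathbf{W}}\|\tilde P_{\mathbf{W}})\big]+1.
\end{equation*}
The divergence is additive over groups, and the expected number of groups of size $j$ is at most $B^j/(j!N^{j-1})$. For $j>k$ we have $D(P_j\|q^{\otimes j})\le j\log(1/q_{\min})$. Since $B\le N$, these groups contribute at most $2B^{k+1}N^{-k}\log(1/q_{\min})$ in total.
\end{IEEEproof}

\subsection{A scheme with exactly uniform labels}\label{app:scheme}
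Fix $\eps>0$, a distribution $p_{V,X}$ on a finite set with $p_X=p$ and $I(X;V)\le R$, and a kernel $G$ from $\mathcal{V}^n$ to $\X^n$. For $m\in[2^{n(R+\eps)}]$ and $j\in[2^{nR_c}]$, draw independent words $v(m,j)\sim p_V^{\otimes n}$. The number of labels is $N\ge2^{n(r+\eps)}/4$.

For each $j$, let $Q_j$ be the law of $(M,\tilde X_{1:n})$ when $M$ is uniform and $\tilde X_{1:n}\sim p_{X|V}^{\otimes n}(\cdot|v(M,j))$. Given $J=j$, the encoder generates $\tilde X_{1:n}$ from $X_{1:n}$ through a maximal coupling of $p^{\otimes n}$ with the second marginal of $Q_j$. It then draws $M$ from $Q_j(\cdot|\tilde X_{1:n})$. The decoder draws $Y_{1:n}\sim G(\cdot|v(M,J))$.

For every codebook, the label is exactly uniform. Averaged over the codebook, the batch therefore has the law in Lemma~\ref{lem:blocks} with $\Lambda=G(\cdot|V_{1:n})$, where $V_{1:n}\sim p_V^{\otimes n}$. By soft covering, $\Pr(\tilde X_{1:n}\ne X_{1:n})\to0$. So the average distortion is within $o(1)$ of the distortion under $p_{V,X}^{\otimes n}\cdot G$.

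\subsection{The three conditions}
Take $G=p_{Y|V}^{\otimes n}$ and $q=p^{\otimes n}$, and write $B=B_n$. The average distortion is at most $\Delta+o(1)$. By Lemma~\ref{lem:select}, it remains to bound $\E[\delta^+]$.

\subsubsection{Condition (a)}
By soft covering for the whole codebook, the output distribution is within $o(1)$ of $p^{\otimes n}$ in expected total variation. Let the decoder pass its output through a maximal coupling with $p^{\otimes n}$. This adds $o(1)$ to the distortion. The batch now has law $p^{\otimes nB}$, so $\E[\delta^+]\le1$ by \eqref{eq:plus}.

\subsubsection{Condition (b)}
Take $\tilde P_j=P_j$ for $j\le k$. Each marginal on $s$ coordinates is $P_s$, and
\begin{equation*}
\|P_s\|^2=\big(\E[g(V,V')^s]\big)^n\le\|g\|_k^{ns}\qquad(s\le k).
\end{equation*}
So we may take $\Theta=\|g\|_k^n\ge1$. Condition (b) and the slack $\eps$ make $\Theta B/N$ and $B^{k+1}/N^k$ exponentially small. Since $\log(1/q_{\min})=O(n)$, Lemma~\ref{lem:blocks} gives $\E[\delta^+]\le2+o(1)$.

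\subsubsection{Condition (c)}
Take $k=2$. Let $\psi$ be the density of $P_2$, so that $\E_{q^{\otimes2}}[\psi^\lambda]=\Xi_\lambda^n$. Then
\begin{equation*}
\tau:=P_2(\psi>N)\le\Xi_\lambda^nN^{1-\lambda},\qquad\big\|\psi\one\{\psi\le N\}\big\|^2\le\Xi_\lambda^nN^{2-\lambda}.
\end{equation*}
If $\tau=0$, put $\tilde P_2=P_2$. Otherwise, let $P'$ be $P_2$ conditioned on $\{\psi>N\}$, with marginals $P'_1$ and $P'_2$, and put
\begin{equation*}
\tilde P_2:=P_2-\tau P'+\tau\,P'_1\otimes P'_2.
\end{equation*}
Both marginals of $\tilde P_2$ are $q$. By joint convexity,
\begin{equation*}
D(P_2\|\tilde P_2)\le\tau D(P'\|P'_1\otimes P'_2)\le\tau n\log|\X|.
\end{equation*}
Since $\tau P'_i\le q$, we have $\|P'_i\|^2\le1/\tau$, and so $\tau\|P'_1\otimes P'_2\|\le1$. Hence $\|\tilde P_2\|\le\Theta:=1+(\Xi_\lambda^nN^{2-\lambda})^{1/2}$.

Condition (c) makes $B^2\Xi_\lambda^nN^{-\lambda}$, $B^3/N^2$ and $B/N$ exponentially small. The same then holds for $\Theta B/N$ and $\tau B^2/N$. Lemma~\ref{lem:blocks} again gives $\E[\delta^+]\le2+o(1)$.

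\section{Proof of Theorem~\ref{thm:det}}\label{app:det}

\subsection{Converse}
The bound $R\ge R^{(1)}(\Delta)$ follows from Theorem~\ref{thm:outer}. Suppose $r<\Gamma(\beta)$. By continuity, there are $\eps>0$, a rational distribution $Q$ and a rational $\theta<\beta$ such that
\begin{equation}\label{eq:choice}
r+\eps<2\theta-2D(Q\|p)<H(Q).
\end{equation}
Take a computable sequence of $n$-types converging to $Q$, with classes $\T_n$. Put $b_n:=2^{\lceil n\theta\rceil}$ and
\begin{equation*}
\mu_n:=b_n\,p^{\otimes n}(\T_n)=2^{n(\theta-D(Q\|p))+o(n)}.
\end{equation*}
Let $\mathcal{E}_n$ be the event that, among $b_n$ sequences, fewer than $\mu_n/2$ lie in $\T_n$ or two are equal and lie in $\T_n$. Under the source distribution, Chebyshev's inequality and a union bound give probability at most $4/\mu_n+\mu_n^2/|\T_n|$. This is exponentially small by \eqref{eq:choice}.

A deterministic decoder has at most $2^{n(r+\eps)}$ outputs. Given which reconstructions lie in $\T_n$, those reconstructions are i.i.d. If there are at least $\mu_n/2$ of them, two coincide with probability tending to one, by \eqref{eq:choice} and Lemma~\ref{lem:birthday}. So $\mathcal{E}_n$ has probability tending to one under the code. Since $b_n\le B_n$ infinitely often, this contradicts Lemma~\ref{lem:test}.

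\subsection{Achievability}
Assume $R\ge R^{(1)}(\Delta)$ and $r\ge\Gamma(\beta)$. Fix $\eps>0$, and put $N:=\lceil2^{n(R+\eps/2)}\rceil$ and $N_c:=\lfloor2^{nR_c}\rfloor$.

\subsubsection{The code}
Each type class $\T$ is encoded into itself. We give it a set of \emph{slots}, a codeword $y_\T(s)\in\T$ for each slot $s$, and a distribution $\nu_{\T,j}$ on the slots for each $j\in[N_c]$. There are three cases.
\begin{itemize}
\item \emph{Small classes, $|\T|\le N$.} There are $|\T|$ slots, $y_\T$ is a bijection onto $\T$, and $\nu_{\T,j}$ is uniform.
\item \emph{Medium classes, $N<|\T|\le NN_c$.} The slots are the residues modulo $|\T|$, and $y_\T$ is a uniformly random bijection onto $\T$. Put $L:=\lceil NN_c/|\T|\rceil\,|\T|/N_c$, so that $N\le L<2N$. Let $\nu_{\T,j}$ be the law of $\lceil U\rceil\bmod|\T|$ for $U$ uniform on $((j-1)L,jL]$. It has at most $2N+1$ atoms, each of mass at most $2/N$. Its average over $j$ is uniform, because $LN_c$ is a multiple of $|\T|$.
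\item \emph{Large classes, $|\T|>NN_c$.} The slots are $[N]\times[N_c]$, and the codewords are i.i.d.\ uniform on $\T$. Let $\nu_{\T,j}$ be a fixed distribution on $[N]\times\{j\}$ whose masses are $\lfloor|\T|/N\rfloor/|\T|$ or $\lceil|\T|/N\rceil/|\T|$. These are at most $2/N$.
\end{itemize}
The codebooks of different classes are independent.

For each $(\T,j)$, choose a coupling of the uniform distribution on $\T$ with $\nu_{\T,j}$ that minimizes the expectation of $d(x,y_\T(s))$. The encoder draws a slot from this coupling, given the source sequence. It sends the type and the index of the slot in the support of $\nu_{\T,j}$. This takes at most $(n+1)^{|\X|}(2N+1)\le2^{n(R+\eps)}$ messages for large $n$. The decoder outputs the codeword. The joint law of the class, $J$ and the slot does not depend on the codebook.

If $R_c=0$, there are no medium classes, and all masses are multiples of $1/|\T|$. A transportation polytope with integer margins has integer vertices. So the optimal coupling can be taken to be a map from $\T$ to the slots, and the code is fully deterministic.

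\subsubsection{Distortion}
Let $p_{X,Y}$ attain \eqref{eq:rdp}, and let $\eta>0$ be small. The types $Q$ with $Q\ge(1-\eta)p$ have total probability tending to one. For such a type, start from the integer matrix $\lfloor n(1-\eta)p_{X,Y}(x,y)\rfloor$. Its row and column sums fall short of $nQ$ by non-negative integers with equal totals. It can thus be completed to a joint type $\hat Q$ with both marginals $Q$, at distance $O(\eta+1/n)$ from $p_{X,Y}$. For small $\eta$ and large $n$, the mutual information of $\hat Q$ is at most $R+\eps/4$ and its distortion is at most $\Delta+\eps/4$.

Let $\T$ be the class of $Q$. The pairs of joint type $\hat Q$ form a regular bipartite graph on two copies of $\T$, with edge density $\theta\ge(n+1)^{-|\X|^2}2^{-n(R+\eps/4)}$. Draw $s\sim\nu_{\T,j}$ and then a uniform neighbor of $y_\T(s)$. With respect to the uniform distribution on $\T$, this neighbor has density
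\begin{equation*}
f(x)=\theta^{-1}\sum_s\nu_{\T,j}(s)\,\one\{x\text{ is adjacent to }y_\T(s)\}.
\end{equation*}
For a small class, $f\equiv1$. For the other classes, the indicators have mean $\theta$ and non-positive covariances over the choice of codebook. So $f(x)$ has mean one and variance at most $2/(N\theta)$.

Correcting the law of the neighbor by a maximal coupling shows that the optimal coupling has average distortion at most $\Delta+\eps/4+d_{\max}\sqrt{2/(N\theta)}$. As $N\theta\to\infty$ uniformly in $Q$, the overall average distortion is at most $\Delta+\eps/2$ for large $n$.

\subsubsection{Realism}
Let $\omega$ record the classes of all $B_n$ source sequences and the slots of those in large classes. Let $P_\omega$ be the law of the batch given $\omega$, averaged over the codebook. Under $P_\omega$, the reconstructions are uniform on their classes and independent, except that those sharing a slot of a large class are equal.

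Let $\tilde P_\omega$ make all of them independent and uniform on their classes. Then $\E[\tilde P_\omega]=p^{\otimes nB_n}$. Also, $D(P_\omega\|\tilde P_\omega)$ is at most $n\log|\X|$ times the number of pairs sharing a slot of a large class. By convexity, \eqref{eq:DV} and \eqref{eq:plus}, every critic satisfies
\begin{equation}\label{eq:detscore}
\E[\delta^+]\le1+n\log|\X|\cdot\frac{2B_n^2}{NN_c}\sum_{\T\text{ large}}p^{\otimes n}(\T)^2.
\end{equation}
We have $NN_c\ge2^{n(r+\eps/2)}/2$. For large $n$, the type $Q$ of a large class therefore has $H(Q)>r\ge\Gamma(\beta)$. If $\beta=\infty$, there is no such type. Otherwise, the definition of $\Gamma$ forces $2\beta-2D(Q\|p)\le r$. So the last term of \eqref{eq:detscore} is at most $2^{-n\eps/2+o(n)}$. Lemma~\ref{lem:select} completes the proof.

\section{Proofs of Theorem~\ref{thm:cr}, Corollary~\ref{cor:regimes} and Proposition~\ref{prop:binary}}\label{app:consequences}

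\subsection{Proof of Theorem~\ref{thm:cr}}
Let $R=R^{(1)}(\Delta)$. Under the minimizer of \eqref{eq:rdp}, the chain $X-S-Y$ is admissible, and $I(Y;S)=H(S)$. By Theorem~\ref{thm:inner}(a), $r\ge H(S)$ is sufficient. By Theorem~\ref{thm:inner}(b) with $k=1$, so is $r\ge2\beta$.

Conversely, any admissible chain has $R\ge I(X;V)\ge I(X;Y)\ge R$. So $p_{X,Y}$ is the minimizer, and $I(X;V|Y)=0$. It follows that
\begin{equation*}
p_{X|V}=p_{X|V,Y}=p_{X|Y}=S\qquad\text{almost surely.}
\end{equation*}
Thus $Y^{(1)}$ and $Y^{(2)}$ give the same value of $S$, and $C_2\ge H(S)$. Now \eqref{eq:outer1} with $k=2$ gives $r\ge\min\{2\beta,H(S)\}$.

\subsection{Proof of Corollary~\ref{cor:regimes}}
The first statement follows from Theorem~\ref{thm:outer}. Part (i) is Theorem~\ref{thm:inner}(b) with $k=1$.

Sufficiency in (ii) is Theorem~\ref{thm:inner}(a). For necessity, take the chain of Theorem~\ref{thm:outer}. If $2\beta\ge H(p)$, use \eqref{eq:outer2}. If $\beta\ge r$ and $\beta>0$, then $k\beta>(k-1)r$, so $C_k\le(k-1)r$ for every $k$. The type of $Y^{[k]}$ is a sufficient statistic for $V$, and hence
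\begin{equation*}
C_k=kI(Y;V)-I(Y^{[k]};V)\ge kI(Y;V)-|\X|\log(k+1).
\end{equation*}
Letting $k\to\infty$ gives $r\ge I(Y;V)$.

The first half of (iii) follows from (i) and from \eqref{eq:outer1} with $k=2$. For the second half, take a finite admissible $V$ with $C_2<r$. At $\lambda=1$, the function $\log\Xi_\lambda$ vanishes and has derivative $C_2$. So $\lambda r-\log\Xi_\lambda>r$ for some $\lambda\in(1,2]$. As $r>0$, Theorem~\ref{thm:inner}(c) applies with some $\beta>r/2$.

\subsection{Proof of Proposition~\ref{prop:binary}}
We have
\begin{equation*}
\phi(u)=\frac1{\ln2}\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)},
\end{equation*}
so $\phi$ is a convex increasing function of $u^2$. For an admissible chain, let $\bar X:=\E[X|V]$ and $\bar Y:=\E[Y|V]$. From $\E[\phi(\bar X)]=I(X;V)\le\phi(a)$ and Jensen's inequality, $\E[\bar X^2]\le a^2$. The distortion constraint reads $\E[\bar X\bar Y]\ge ab$. By the Cauchy--Schwarz inequality, $\E[\bar Y^2]\ge b^2$. Therefore
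\begin{equation*}
I(Y^{(1)};Y^{(2)})=\phi\big(\E[\bar Y^2]\big)\ge\phi(b^2),\qquad I(Y;V)=\E[\phi(\bar Y)]\ge\phi(b).
\end{equation*}
Both are equalities when $V$ is uniform on $\{-1,1\}$, $\bar X=aV$ and $\bar Y=bV$.

For this chain, $g(v,v')=1+b^2vv'$. Under the additional assumptions,
\begin{equation*}
\log\|g\|_k\le\frac{\log\cosh(kb^2)}k\le\frac{kb^4}{2\ln2}\le\frac1{k+1}\cdot\frac{a^2}{2\ln2}\le\frac r{k+1}.
\end{equation*}
So Theorem~\ref{thm:inner}(b) applies with $\beta=kr/(k+1)$. Since $r=\phi(a)<\phi(b)$, Corollary~\ref{cor:regimes}(ii) gives $\beta^*\le r$.

\section{Proof of Theorem~\ref{thm:codes}}\label{app:codes}

The function $\alpha$ is non-increasing and takes values in $[0,1]$. Keeping the codewords with the most common prefix of length $t$ gives $A_2(n,\rho n)\ge2^{-t}A_2(n+t,\rho n)$. With $t=\lceil\eta n\rceil$, this yields $\alpha(\rho)\ge\alpha(\rho/(1+\eta))-\eta$ for all $\eta>0$. So $\alpha$ is continuous.

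Call $u(y):=(i,z(i))$ the \emph{visible part} of the symbol $y=(z,i)$. Under the source distribution, it is uniform on $2m$ values.

\subsection{Achievability}
Fix $\rho'\in(\rho,1/2)$, and let $2\beta=r_m+\alpha(\rho')$. We show that the triple is achievable for all large $m$. Letting $\rho'\downarrow\rho$ then gives $\liminf_m(2\beta_m^*-r_m)\ge\alpha(\rho)$.

Fix $\eps>0$. For large $n$, there is a binary code $\mathcal{C}$ of length $n$ and minimum distance at least $\rho'n$ with $|\mathcal{C}|\ge2^{n(\alpha(\rho')-\eps/2)}$. Write $X=(Z,I)$, and let $I_0,I_1$ be uniform on $[m]$, independent of each other and of $X$. Put $V_e:=(I_e,Z(I_e))$ for $e\in\{0,1\}$, and $V:=(V_0,V_1)$. Then $I(X;V)\le2$.

Use the scheme of Appendix~\ref{app:scheme} with the following kernel $G$. Draw $c$ uniformly from $\mathcal{C}$. For each $t$, draw $Y_t$ uniformly among the symbols whose visible part is component $c_t$ of the $t$th letter of the word. The distortion under $p_{V,X}^{\otimes n}\cdot G$ is zero, and $\E[\Lambda]=q:=p^{\otimes n}$.

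We have $P_2=|\mathcal{C}|^{-2}\sum_{c,c'}P_{c,c'}$, where $P_{c,c'}$ is the law of two outputs from the same random word, given the choices $c$ and $c'$. Each $P_{c,c'}$ has marginals $q$ and is a product over positions. A position with $c_t=c'_t$ contributes a factor $2m$ to $\|P_{c,c'}\|^2$. Any other position contributes $1+1/m\le2$. So for $c\ne c'$,
\begin{equation*}
\|P_{c,c'}\|\le\Theta:=\big(2m^{1-\rho'}\big)^{n/2}.
\end{equation*}
Define $\tilde P_2$ by replacing each $P_{c,c}$ in the mixture with $q^{\otimes2}$. Then $\|\tilde P_2\|\le\Theta$. By joint convexity, $D(P_2\|\tilde P_2)\le2n\log|\X_m|/|\mathcal{C}|$.

We apply Lemma~\ref{lem:blocks} with $k=2$. Recall that $N\ge2^{n(r_m+\eps)}/4$, and note that $2\beta\le r_m+1$. The ratio $B_n^2/(N|\mathcal{C}|)$ is exponentially small by the choice of $\beta$. So is $B_n^3/N^2$, once $r_m\ge3$. The exponent of $\Theta B_n/N$ is at most $1-\frac12(\rho'-\rho)\log m$, which is negative for large $m$. Lemmas~\ref{lem:blocks} and~\ref{lem:select} now give achievability.

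\subsection{Converse}
Fix positive rationals $\rho'$ and $\eta$ with $\rho'+4\eta<\rho$, and put $\gamma:=1-\rho'-4\eta>1-\rho$. Take $m$ so large that $r_m+4<\gamma\log m-1$. Choose a rational $\theta$ with
\begin{equation}\label{eq:theta}
0<2\theta-r_m-(1+2\eta)\alpha(\rho')<\eta.
\end{equation}
In particular, $2\theta<\gamma\log m-1$. We show that no $\beta>\theta$ is achievable. Letting $\eta\to0$ and $\rho'\uparrow\rho$ then gives $\limsup_m(2\beta^*_m-r_m)\le\alpha(\rho)$.

Let $b_n:=2^{\lceil n\theta\rceil}$. Let $\mathcal{E}_n$ be the event that two of $b_n$ sequences have equal visible parts in at least $\gamma n$ positions. Under the source distribution, its probability is at most $b_n^22^nm^{-\gamma n}$, which is exponentially small. Suppose some $\beta>\theta$ is achievable, and take codes as in Definition~\ref{def:ach} with $\eps\in(0,1/4)$ small. By Lemma~\ref{lem:test}, it suffices to show that $\mathcal{E}_n$ has probability tending to one along a subsequence.

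\subsubsection{The decoder has two choices per position on average}
Write $X_t=(Z_t,I_t)$. For a label $w$, define the list
\begin{equation*}
\mathcal{L}_t(w):=\big\{(i,e):\ \Pr(Z_t(i)=e\,|\,W=w)\ge1-\sqrt\eps\big\}.
\end{equation*}
Each $i$ appears at most once in a list. The bits $Z_t(i)$ are independent and uniform. As in \eqref{eq:rate},
\begin{equation*}
n(2+\eps)\ge\sum_{t,i}I(Z_t(i);W)\ge\big(1-h(\sqrt\eps)\big)\,\E\Big[\sum_t|\mathcal{L}_t(W)|\Big].
\end{equation*}

Call $t$ a \emph{miss} if $u(Y_t)\notin\mathcal{L}_t(W)$. Since $X_{1:n}-W-Y_{1:n}$ is a Markov chain, a miss causes distortion one with conditional probability at least $\sqrt\eps$. The distortion is at most $2\eps$ for large $n$, so the expected number of misses is at most $2\sqrt\eps\,n$.

Let $\mathcal{G}$ be the set of pairs $(w,y_{1:n})$ with $\sum_t|\mathcal{L}_t(w)|\le(2+\eta)n$ and at most $\eta n$ misses. By Markov's inequality, for small enough $\eps$,
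\begin{equation*}
\Pr\big((W,Y_{1:n})\in\mathcal{G}\big)\ge1-\frac{2+\eps}{(1-h(\sqrt\eps))(2+\eta)}-\frac{2\sqrt\eps}\eta\ge\frac\eta4.
\end{equation*}

\subsubsection{Reduction to binary words}
Let $n'\to\infty$ along a sequence with $\frac1{n'}\log A_2(n',\rho'n')\to\alpha(\rho')$, and put $n:=\lfloor n'/(1+2\eta)\rfloor$. Fix a label $w$ that occurs in $\mathcal{G}$. An empty list always gives a miss, so at most $\eta n$ of its lists are empty. Hence
\begin{equation*}
\sum_t\big(|\mathcal{L}_t(w)|-1\big)^+\le(1+2\eta)n\le n'.
\end{equation*}
For each non-empty list, fix an injection into $\{0,1\}^{|\mathcal{L}_t(w)|-1}$. Given $(w,y_{1:n})\in\mathcal{G}$, apply these injections to the visible parts, writing zeros at the misses. Concatenate the results and pad with zeros to get a word in $\{0,1\}^{n'}$.

Among any $A_2(n',\rho'n')+1$ entries of $\mathcal{G}$ with label $w$, two have words at distance less than $\rho'n'$. At a position where neither has a miss, different visible parts give different bits. So their visible parts differ in at most $\rho'n'+2\eta n$ positions, which is at most $(1-\gamma)n$ for large $n$.

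Call two elements of $\mathcal{G}$ linked if their visible parts agree in at least $\gamma n$ positions. We have shown that every list of
\begin{equation*}
N:=\lceil2^{n(r_m+\eps)}\rceil\,A_2(n',\rho'n')+1
\end{equation*}
elements of $\mathcal{G}$ has a linked pair. By \eqref{eq:theta}, $b_n^2/N\to\infty$ if $\eps$ is small enough. By Lemma~\ref{lem:birthday}, $\mathcal{E}_n$ has probability tending to one along this subsequence. This completes the proof.

\end{document}
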